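\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\Zd{{\Z}^d}
\def\Rd{{\R}^d}
\numberwithin{equation}{section}

\begin{document}

\title[Critical density for phaseless sampling]{The Critical Density for Phaseless Sampling of Real-Valued Signals in Shift-Invariant Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cheng, Jiang and Sun showed that nonseparable real-valued signals in a shift-invariant space on $\Rd$ can be recovered, up to a sign, from phaseless samples on a set of finite density. Their density grows with the support of the generator. We show that density $2^d$ suffices for every locally linearly independent generator with convex and centrally symmetric support, and that this constant is best possible. We then find the smallest density exactly for tensor-product splines in every dimension $d\ge2$, where it equals $\prod_{i=1}^d(2-1/N_i)$ for orders $N_1,\ldots,N_d$, and for all continuous bivariate box splines with linearly independent shifts. At densities arbitrarily close to these values we construct periodic sampling sets on which recovery is local and stable under bounded noise.
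\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the number of magnitude measurements per unit volume that are needed to determine a real-valued signal on $\Rd$ up to a sign. The signals belong to the shift-invariant space
\begin{equation}\label{space}
V(\phi):=\Big\{f=\sum_{k\in\Zd}c_f(k)\phi(\cdot-k):\ c_f(k)\in\R\Big\}
\end{equation}
of a nonzero real-valued continuous function $\phi$ with compact support. No growth condition is imposed on the amplitudes $c_f(k)$. The main examples of generators are the box splines $M_\Xi$ with direction matrix $\Xi\in\Z^{d\times s}$ \cite{BHR}, and in particular the tensor products
$$B_{\bf N}(x)=B_{N_1}(x_1)\cdots B_{N_d}(x_d),\qquad N_1,\ldots,N_d\ge2,$$
of B-splines. A signal is \emph{nonseparable} if it is not a sum of two nonzero signals in $V(\phi)$ whose product is zero. Only such signals are determined by their magnitudes \cite{CCSW}. We call a locally finite set $X\subset\Rd$ a \emph{phaseless sampling set} if $g=\pm f$ whenever $f\in V(\phi)$ is nonseparable, $g\in V(\phi)$, and $|g|=|f|$ on $X$.

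On the line the density question is well understood for several generators. Twice the density of linear sampling suffices for bandlimited signals \cite{Thakur}, and is the sharp threshold for the Gaussian generator \cite{Gro}. For generators of support length $N$ satisfying a full spark condition, Chen, Cheng, Sun and Wang obtained density $N$ \cite{CCSW}. W.~Sun characterized the phaseless sampling sets for univariate splines, and his conditions give the smallest density $2$ for every order \cite{Sun}. Li and Sun reached density $2$ for causal signals and a wider class of generators by random sampling \cite{LiSun}.

For $d\ge2$ the basic results are those of Cheng, Jiang and Sun \cite[Theorems 3.1, 3.4, 3.9 and 4.1]{CJS}. They construct phaseless sampling sets $\Gamma+\Zd$ and prove stability of the reconstruction. Their method determines the signal separately on small open sets, so its density is at least $2\kappa-1$ for the spline spaces treated there, where $\kappa$ is the number of shifts of $\phi$ that are nonzero at a typical point. Cheng and Sun extended the theory to signals with finite rate of innovation and proved a lower bound, which equals $1$ for the space \eqref{space} \cite{CS}. Stability was studied further in \cite{CDDL}. For tensor-product splines one can also apply the result of \cite{Sun} in each variable, which gives density $2^d$. We know of no earlier determination of the smallest density for a multivariate spline space.

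\smallskip

The rest of the paper is arranged in the following way. In Section \ref{criterion.sec} we reduce the construction of phaseless sampling sets to a counting inequality that involves only the support of $\phi$, see Theorem \ref{criterion.thm}. The inequality allows the samples in different cells to work together, so that no single cell has to carry enough samples to determine the signal there.

In Section \ref{density.sec} we prove a general lower bound, and we show that density $2^d$ suffices for all locally linearly independent generators with convex and centrally symmetric support. Our main result, Theorem \ref{exact.thm}, says that the lower bound is attained for two families. The smallest density is
$$\prod_{i=1}^d\Big(2-\frac1{N_i}\Big)\qquad{\rm and}\qquad 4-\frac{2(p+q+r)-1}{pq+qr+rp}$$
for $B_{\bf N}$ with $d\ge2$ and for the three-direction box spline with multiplicities $p,q,r$, respectively. The first value is strictly smaller than the product $2^d$ of the univariate thresholds. For the two generators simulated in \cite{CJS}, the densities $17$ and $18$ obtained there are replaced by the optimal values $25/9$ and $13/5$.

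In Section \ref{stability.sec} we show that an arbitrarily small increase in density gives a periodic set with a local Lipschitz estimate. The proofs are in Section \ref{proof.sec}, apart from the plane geometry of the three-direction mesh, which is in Appendix \ref{hex.app}.

Notation: $\#E$ is the cardinality of $E$, counted with multiplicity for multisets. Distances and diameters refer to the maximum norm. The lower density of $X$ is
$$D_-(X)=\liminf_{t\to\infty}\ \inf_{x\in\Rd}\ t^{-d}\,\#\big(X\cap(x+[0,t]^d)\big).$$
The upper density $D_+(X)$ is defined with $\limsup$ and $\sup$, and we write $D(X)$ when the two agree. Theorem numbers in \cite{CJS} refer to its first arXiv version.

\section{Phaseless sampling sets and a counting criterion}\label{criterion.sec}

Throughout the paper, $\phi$ is assumed to be \emph{locally linearly independent}: if $f\in V(\phi)$ vanishes on an open set $O$, then $c_f(k)=0$ for every $k$ with $\phi(\cdot-k)\not\equiv0$ on $O$. A box spline has this property if and only if its shifts are linearly independent, that is, if and only if all $d\times d$ minors of $\Xi$ are $0$ or $\pm1$ \cite{DM,Jia}.

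Let $\Omega$ be the interior of the support of $\phi$. The set $\{\phi\ne0\}$ is open and dense in $\Omega$. Put
\begin{gather*}
K(x)=\{k\in\Zd:\ x\in k+\Omega\},\qquad \kappa=\max_{x\in\Rd}\#K(x),\\
\Lambda=\{k\in\Zd:\ \Omega\cap(k+\Omega)\ne\emptyset\},\qquad V_f=\{k\in\Zd:\ c_f(k)\ne0\}.
\end{gather*}
Two indices $k,k'\in\Zd$, possibly equal, are \emph{adjacent} if $k-k'\in\Lambda$. Connectedness and components of subsets of $\Zd$ always refer to this relation. Any two elements of $K(x)$ are adjacent. We use the following known result.

\begin{theorem}[{\cite{CCSW} and \cite[Theorems 2.1, 2.3 and 2.5]{CJS}}]\label{known.thm}
A nonzero signal $f\in V(\phi)$ is determined up to a sign by $|f(x)|$, $x\in\Rd$, if and only if it is nonseparable, and this holds if and only if $V_f$ is connected.
\end{theorem}

Since $|f|=|g|$ means $(f+g)(f-g)=0$, phaseless sampling is a question about products. The next statement is a form of the complement property of \cite{BCE}.

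\begin{proposition}\label{product.pr}
For a locally finite set $X$ the following are equivalent.
\begin{itemize}
\item[(i)] $X$ is a phaseless sampling set.
\item[(ii)] If $u,v\in V(\phi)$ and $uv=0$ on $X$, then $c_u(a)c_v(b)=0$ for all adjacent $a,b$.
\item[(iii)] If $f,g\in V(\phi)$ and $|f|=|g|$ on $X$, then $|f|=|g|$ on $\Rd$.
\end{itemize}
\end{proposition}

Suppose that $V_u=A$ and $V_v=B$. Up to scaling, the pair $(u,v)$ has $\#A+\#B-2$ parameters, and only samples in $(A+\Omega)\cap(B+\Omega)$ constrain it. This suggests the following definition.

\begin{definition}\label{admissible.def}{\rm
Let $A,B\subset\Zd$ be finite. The pair $(A,B)$ is \emph{linked} if $A\subset B+\Lambda$ and $B\subset A+\Lambda$. Let $G(A,B)$ be the bipartite graph on the disjoint union $A\sqcup B$ in which $a\in A$ is joined to $b\in B$ when they are adjacent. The pair is \emph{irreducible} if $A$ and $B$ are nonempty and each of $A$, $B$ and $G(A,B)$ is connected. A locally finite multiset $X_0$ of points of $\Rd$ is \emph{admissible} if
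\begin{equation}\label{count}
\#\big(X_0\cap(A+\Omega)\cap(B+\Omega)\big)\ge\#A+\#B-1
\end{equation}
for every irreducible pair $(A,B)$.}
\end{definition}

Irreducible pairs are linked. Although \eqref{count} involves only finite sets, it leads to the recovery of signals with arbitrary support.

\begin{theorem}\label{criterion.thm}
Let $X_0$ be an admissible multiset that is invariant under $P_0\Zd$ for some positive integer $P_0$.
\begin{itemize}
\item[(i)] There is a phaseless sampling set $X$ with $D(X)=D(X_0)$.
\item[(ii)] For every $\epsilon>0$ there are an integer $P$ and a phaseless sampling set $X=\Gamma+P\Zd$, with $\Gamma$ finite and $D(X)<D(X_0)+\epsilon$, such that for all $u,v\in V(\phi)$ and all adjacent $a,b$,
\begin{equation}\label{local}
uv=0\ \ {\rm on}\ \ X\cap(b+[-P,P]^d)\quad\Longrightarrow\quad c_u(a)c_v(b)=0.
\end{equation}
\end{itemize}
\end{theorem}

The set $X$ is obtained by moving the points of $X_0$ into general position and adding samples along a sparse system of walls. The relation between generic determinants and matchings that we use is classical \cite{Edmonds}. The walls play the part of the occasional dense blocks of samples in the univariate constructions of \cite{CCSW,Sun}.

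\section{Critical sampling density}\label{density.sec}

Define the \emph{critical density} of $V(\phi)$ by
$$D_*(\phi)=\inf\{D_-(X):\ X\ \text{is a phaseless sampling set}\}.$$
The lower bound comes from testing Proposition \ref{product.pr} with a single shift of $\phi$.

\begin{theorem}\label{lower.thm}
Every phaseless sampling set has at least $\#\Lambda$ points in each of the sets $k+\Omega$, $k\in\Zd$. Consequently $D_*(\phi)\ge\#\Lambda/\kappa$.
\end{theorem}

The next theorem gives an upper bound that does not depend on the size of the support.

\begin{theorem}\label{convex.thm}
Suppose that the support of $\phi$ is convex and symmetric about a point $x_0$. Then $x_0+\frac12\Zd$ is admissible. In particular, there is a phaseless sampling set of density $2^d$.
\end{theorem}

Theorem \ref{convex.thm} applies to all continuous box splines with linearly independent shifts. For $d=1$ it gives density $2$ for every locally linearly independent generator whose support is an interval. The constant $2^d$ cannot be lowered for this class of generators, as $\#\Lambda/\kappa=\prod_i(2-1/N_i)$ for $B_{\bf N}$.

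For integers $p,q,r\ge1$, let $M_{p,q,r}$ be the bivariate box spline in which the directions $(1,0)$, $(0,1)$ and $(1,1)$ occur $p$, $q$ and $r$ times. We can now state the main result.

\begin{theorem}\label{exact.thm}
Let $\phi$ be one of the following generators.
\begin{itemize}
\item[(i)] $\phi=B_{\bf N}$ with $d\ge2$ and $N_1,\ldots,N_d\ge2$.
\item[(ii)] $\phi=M_{p,q,r}$ with $p,q,r\ge1$.
\end{itemize}
Then there is a periodic admissible multiset of density $\#\Lambda/\kappa$. Hence
\begin{equation}\label{exact}
D_*(B_{\bf N})=\prod_{i=1}^d\Big(2-\frac1{N_i}\Big),\qquad
D_*(M_{p,q,r})=4-\frac{2(p+q+r)-1}{pq+qr+rp},
\end{equation}
and in both cases there is a phaseless sampling set $X$ with $D(X)=D_*(\phi)$.
\end{theorem}

Suppose that $\Xi\in\Z^{2\times s}$ has rank two, nonzero columns, and $2\times2$ minors in $\{0,\pm1\}$. After a change of basis of $\Z^2$ and changes of sign of the columns, all columns are among $(1,0)$, $(0,1)$, $(1,1)$. A change of sign only shifts $M_\Xi$ by an integer vector. So Theorem \ref{exact.thm} settles the bivariate case.

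\begin{corollary}
For every continuous bivariate box spline $\phi$ with linearly independent shifts, $D_*(\phi)=\#\Lambda/\kappa$, and the infimum is attained.
\end{corollary}

\begin{example}{\rm
The critical density is $9/4$ for bilinear splines and $7/3$ for piecewise linear functions on the three-direction mesh. For $B_{(3,3)}$ it is $25/9$, while \cite[Section 5]{CJS} gives sets of densities $25$, $19$ and $17$. For $M_{2,1,1}$ it is $13/5$, while the sets used there have densities $26$ and $18$.}
\end{example}

\begin{remark}{\rm
By Proposition \ref{product.pr}(iii), a Cartesian product of phaseless sampling sets is a phaseless sampling set for the tensor product of the generators. Since $\#\Lambda/\kappa$ is multiplicative, the equality $D_*=\#\Lambda/\kappa$ extends to tensor products of the generators in Theorem \ref{exact.thm}. It fails for univariate B-splines, where $D_*=2$ by \cite{Sun}. We do not know whether it holds for all continuous box splines with independent shifts in dimension $d\ge3$. For these we prove only $\#\Lambda/\kappa\le D_*\le2^d$ in general. Also, our periodic sets have a period that is usually larger than one. We do not determine the smallest density among the sets $\Gamma+\Zd$.}
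\end{remark}

\section{Stability of phaseless sampling}\label{stability.sec}

The periodic sets in Theorem \ref{criterion.thm} satisfy estimates of the types proved at higher densities in \cite{CS} and \cite[Theorem 4.1]{CJS}.

\begin{theorem}\label{stability.thm}
Let $X=\Gamma+P\Zd$ be as in Theorem \ref{criterion.thm}(ii). There is a constant $C$ such that the following hold for all $f,g\in V(\phi)$.
\begin{itemize}
\item[(i)] For every $x\in\Rd$,
$$\big||f(x)|-|g(x)|\big|\le C\max_{y\in X,\ \|y-x\|_\infty\le2P}\big||f(y)|-|g(y)|\big|.$$
\item[(ii)] Let $\eta=\sup_{y\in X}\big||f(y)|-|g(y)|\big|$. If $f$ is nonseparable and $|c_f(k)|>C\eta$ for all $k\in V_f$, then there is $\delta\in\{-1,1\}$ such that
$$\sup_{k\in\Zd}|c_g(k)-\delta c_f(k)|\le C\eta.$$
\end{itemize}
\end{theorem}

If the samples of $|f|$ are corrupted by noise of size at most $\sigma$, then any $g$ that fits the data within $\sigma$ has $\eta\le2\sigma$. Thus, for the generators in Theorem \ref{exact.thm}, the number $D_*(\phi)$ is also the infimum of the densities of periodic sets that permit stable recovery. The constant $C$ depends on $X$, and we make no claim about its size or about stability at the critical density itself.

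\section{Proofs}\label{proof.sec}

\subsection{Proof of Proposition \ref{product.pr}}
Assume (ii), and let $|f|=|g|$ on $X$. Put $u=f+g$ and $v=f-g$. No set $K(x)$ meets both $V_u$ and $V_v$, so $uv\equiv0$. This is (iii). Theorem \ref{known.thm} shows that (iii) implies (i).

Suppose that (ii) fails for $u,v,a,b$. Let $C$ be the component of $V_u\cup V_v$ that contains $a$ and $b$. Define $u_C,v_C$ by keeping only the amplitudes in $C$. At every point, $(u_C,v_C)$ equals either $(u,v)$ or $(0,0)$, so $u_Cv_C=0$ on $X$. Choose $t\ne0$ with $c_u(k)+tc_v(k)\ne0$ for all $k\in C$. This excludes only countably many values. Then $f=u_C+tv_C$ has $V_f=C$ and is nonseparable. The signal $g=u_C-tv_C$ has the same magnitudes on $X$, and $g\ne\pm f$. So (i) fails. \qed

\subsection{Proof of Theorem \ref{criterion.thm}}
Fix a positive integer $\rho$ such that $\phi$ is supported in $[-\rho/2,\rho/2]^d$. Adjacent indices are at distance less than $\rho$. Call $x$ \emph{regular} if it is not on the boundary of any set $k+\{\phi\ne0\}$. Regular points form a dense open set. On this set $K(x)$ is locally constant and equals $\{k:\phi(x-k)\ne0\}$.

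\smallskip\noindent\emph{Step 1: walls.}
For (i) let $S=\{\pm2^j:j\ge0\}$ and $T=P=\infty$. For (ii) let $S=T\Z$ with a large integer $T$, and let $P\ge T+3\rho$ be a multiple of $T$ and of $P_0$. Put
$$W=\big\{k\in\Zd:\ k_i\in S+\{0,\ldots,\rho-1\}\ \text{for some }i\big\}.$$
A connected set that avoids $W$ is finite and has diameter less than $T$.

For each $\lambda\in\Lambda$ choose a regular point $x_\lambda\in\Omega\cap(\lambda+\Omega)$. For all $k\in W$ and $\lambda\in\Lambda$, add to $X_0$ a \emph{cluster} of $2\kappa-1$ copies of $k+x_\lambda$. In case (i), a cube of side $t$ contains $O(t^{d-1}\log t)$ of the new points, uniformly in its position, so they have density zero. In case (ii), their density is at most $(2\kappa-1)d\rho\,\#\Lambda/T$, which is less than $\epsilon$ for large $T$.

\smallskip\noindent\emph{Step 2: general position.}
We move every point $x$ by less than one to a regular point $x'$ with $K(x')\supset K(x)$, and with $K(x')=K(x)$ if $x$ is regular. In case (ii) we do so periodically. This preserves the density and \eqref{count}. We claim that the moved points can be chosen distinct and such that the resulting set $X$ satisfies
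\begin{equation}\label{generic}
\det\big(\phi(y_i-k_j)\big)_{1\le i,j\le n}\ne0
\end{equation}
whenever $y_1,\ldots,y_n\in X$ are distinct with mutual distances less than $P$, and $k_1,\ldots,k_n$ are distinct with $k_i\in K(y_i)$.

Choose the points one at a time, or in case (ii) one orbit modulo $P\Zd$ at a time. The points in \eqref{generic} belong to different orbits. The new point $y$ ranges over a small ball of regular points on which $K$ is constant. Up to translation, there are finitely many conditions \eqref{generic} with $y_n=y$ and with $y_1,\ldots,y_{n-1}$ already chosen. As a function of $y$, such a determinant is a signal in $V(\phi)$. Its amplitude at $k_n\in K(y)$ is an earlier determinant, or $1$ if $n=1$, and so is nonzero. By local linear independence, its zero set in the ball is closed and nowhere dense. Hence $y$ can be chosen as required.

\smallskip\noindent\emph{Step 3: a bound on the number of zeros.}
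Write $K(Y)=\bigcup_{y\in Y}K(y)$. Let $Y\subset X$ be nonempty with diameter less than $P$. If $u$ vanishes on $Y$ and $K(y)$ meets $V_u$ for each $y\in Y$, then
\begin{equation}\label{zeros1}
\#Y\le\#(K(Y)\cap V_u)-1.
\end{equation}
Indeed, a minimal counterexample $Y$ satisfies $\#Y=\#(K(Y)\cap V_u)$ and the condition of Hall's marriage theorem \cite{Hall}. So its points can be matched with the elements of $K(Y)\cap V_u$. By \eqref{generic}, the amplitudes of $u$ at these elements vanish, which is absurd.

Now suppose that $uv=0$ on $Y$ and that $K(y)$ meets both $V_u$ and $V_v$ for each $y\in Y$. Split $Y$ into the zeros of $u$ and the remaining points. Then \eqref{zeros1} gives
\begin{equation}\label{zeros2}
\#Y\le\#(K(Y)\cap V_u)+\#(K(Y)\cap V_v)-2,
\end{equation}
also when one of the two parts is empty.

\smallskip\noindent\emph{Step 4: conclusion.}
By Proposition \ref{product.pr} it suffices to prove \eqref{local}, where the cube is $\Rd$ in case (i). Suppose that $a_0\in V_u$ and $b_0\in V_v$ are adjacent and that $uv=0$ on $X\cap(b_0+[-P,P]^d)$. Put
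$$A_1=V_u\cap(V_v+\Lambda),\qquad B_1=V_v\cap(V_u+\Lambda).$$
No $k\in A_1\cup B_1$ within distance $T+2\rho$ of $b_0$ lies in $W$. Otherwise one of the clusters attached to $k$ would contradict \eqref{zeros2}, since it has $2\kappa-1$ points with a common set $K(y)$. Let $A_2$ be the component of $a_0$ in $A_1$, and let $B_2$ be the component of $b_0$ in $B_1$. The first element of $W$ on a path starting at $a_0$ or $b_0$ would be within distance $T+2\rho$ of $b_0$. Hence $A_2$ and $B_2$ avoid $W$, and they are finite with diameter less than $T$.

Call a pair $A\subset A_2$, $B\subset B_2$ \emph{closed} if $(A+\Omega)\cap(B+\Omega)$ is nonempty and each of its points $x$ satisfies
$$K(x)\cap V_u\subset A,\qquad K(x)\cap V_v\subset B.$$
Since the elements of $K(x)$ are mutually adjacent, $(A_2,B_2)$ is closed. For the same reason, a closed pair remains closed when we pass to a component of $A$, of $B$, or of $G(A,B)$, provided that the intersection stays nonempty. Therefore a closed pair with minimal $\#A+\#B$ is irreducible. For this pair, $Y=X\cap(A+\Omega)\cap(B+\Omega)$ lies in $b_0+[-P,P]^d$ and has diameter less than $P$. By \eqref{count} it has at least $\#A+\#B-1$ points, and by \eqref{zeros2} it has at most $\#A+\#B-2$. This is a contradiction. \qed

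\subsection{Proof of Theorem \ref{lower.thm}}
If $\#(X\cap(k+\Omega))<\#\Lambda$, then some nonzero $u$ with $V_u\subset k+\Lambda$ vanishes on $X\cap(k+\Omega)$. The pair $u$, $v=\phi(\cdot-k)$ violates Proposition \ref{product.pr}(ii). A cube of side $t$ contains $t^d-O(t^{d-1})$ of the sets $k+\Omega$, and each point lies in at most $\kappa$ of them. The density bound follows. \qed

\subsection{Proof of Theorem \ref{convex.thm}}
Here $\Lambda=\Zd\cap2(\Omega-x_0)$. If $a$ and $b$ are adjacent, then $x_0+(a+b)/2$ lies in both $a+\Omega$ and $b+\Omega$. Let $(A,B)$ be irreducible. Give the edge $(a,b)$ of $G(A,B)$ the length $\|a-b\|_2$, and take a spanning tree of minimal total length. It has $\#A+\#B-1$ edges, so it suffices to show that they have distinct sums $a+b$. We use the usual exchange argument for minimum spanning trees; see \cite{KR} for another application of it to sums.

Suppose that $(a,b)$ and $(a',b')$ are distinct edges of the tree with $a+b=a'+b'$ and $\|a-b\|_2\ge\|a'-b'\|_2$. Then $a-b\ne a'-b'$, and
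$$a-b'=a'-b=\tfrac12\big((a-b)+(a'-b')\big).$$
By convexity, $(a,b')$ and $(a',b)$ are edges of $G(A,B)$, and both are strictly shorter than $(a,b)$. Delete $(a,b)$ from the tree. The edge $(a',b')$ lies in one of the two remaining parts, so $(a,b')$ or $(a',b)$ joins the parts again. This contradicts minimality. The last assertion follows from Theorem \ref{criterion.thm}. \qed

\subsection{Cells, weights and islands}
The following notation is used for both parts of Theorem \ref{exact.thm}. The \emph{cells} are the open unit cubes in part (i) and the open triangles of the three-direction mesh in part (ii). Let $Q_k$ be the set of cells in $k+\Omega$, and put
$$Q_A=\bigcup_{k\in A}Q_k,\qquad R(A,B)=Q_A\cap Q_B.$$
Two indices $k,k'$ are adjacent if and only if $Q_k\cap Q_{k'}\ne\emptyset$. For a function $w$ on cells, $w(R)$ is the sum of its values over $R$. We shall find a periodic function $w$ with nonnegative integer values such that $w(Q_k)=\#\Lambda$ for all $k$ and
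\begin{equation}\label{goal}
w(R(A,B))\ge\#A+\#B-1\quad\text{for all irreducible }(A,B).
\end{equation}
Placing $w$ points in each cell then gives a periodic admissible multiset. Every cell lies in exactly $\kappa$ of the sets $Q_k$, so its density is $\#\Lambda/\kappa$. Theorem \ref{exact.thm} then follows from Theorems \ref{criterion.thm} and \ref{lower.thm}.

An \emph{island} of a linked pair $(A,B)$ is a component $C$ of $B$ with $C+\Lambda\subset A$, or a component $C$ of $A$ with $C+\Lambda\subset B$. The sets $Q_C$ of the islands are disjoint subsets of $R(A,B)$. To see this, suppose that islands $C\subset B$ and $C'\subset A$ share a cell. The connected set $C+\Lambda\subset A$ meets $C'$, so $C+\Lambda\subset C'$. Likewise $C'+\Lambda\subset C$. This is impossible for finite sets, as $\Lambda\ne\{0\}$. In particular, an irreducible pair has at most one island.

\subsection{Proof of Theorem \ref{exact.thm}(i)}
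Identify the cell $x+(0,1)^d$ with $x\in\Zd$. Then
$$Q_k=k+\prod_{i=1}^d\{0,\ldots,N_i-1\},\qquad \kappa=\prod_{i=1}^dN_i,\qquad\#\Lambda=\prod_{i=1}^d(2N_i-1).$$
For $j=0,1$, let $\chi_j$ be the indicator of the cells with $x_i\equiv j\pmod{N_i}$ for all $i$. Let $w_0(x)=2^m$, where $m$ is the number of indices $i$ with $x_i\not\equiv0\pmod{N_i}$. Put
$$w^-=w_0-\chi_1,\qquad w^+=w_0+\chi_0,\qquad w=w_0+\chi_0-\chi_1.$$
These functions are positive. Each $Q_k$ has $\chi_0(Q_k)=\chi_1(Q_k)=1$ and $w_0(Q_k)=w(Q_k)=\#\Lambda$. We prove \eqref{goal} for this $w$. The next three lemmas hold for all $d\ge1$.

\begin{lemma}\label{hall.lem}
Let $B$ be finite and $A\subset B+\Lambda$. Let $e$ be the number of components $C$ of $B$ with $C+\Lambda\subset A$. Then $\#A\le w^-(R(A,B))+e$.
\end{lemma}

\begin{proof}
Put $w_0(x)$ tokens in each cell $x$. We claim that for every $b$ there is a bijection from $b+\Lambda$ to the tokens in $Q_b$ that sends each $a$ to a token in $Q_a$, and sends $b$ to a token in the cell where $\chi_1=1$. By taking products, it suffices to treat $d=1$. Set aside one token of that cell for $b$, and let $A'\subset(b+\Lambda)\setminus\{b\}$. Then $R(A',\{b\})$ is the union of an initial and a final segment of $Q_b$. Their lengths are at least the numbers of elements of $A'$ below and above $b$, respectively. If they are disjoint, then $w^-(R(A',\{b\}))\ge\#A'$ because $w^-\ge1$. Otherwise they cover $Q_b$, and $w^-(Q_b)=\#\Lambda-1\ge\#A'$. Hall's theorem proves the claim.

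It follows that
\begin{equation}\label{single}
w^-(R(A',\{b\}))\ge\#A'\quad\text{for every proper subset $A'$ of }b+\Lambda.
\end{equation}
For $b\notin A'$ use the bijection, and for $b\in A'$ note that $R(A',\{b\})=Q_b$. If $A'=b+\Lambda$, then \eqref{single} fails by exactly one.

Order $B$ component by component, so that each element except the first of its component is adjacent to an earlier one. If possible, start each component with an element $b$ such that $b+\Lambda\not\subset A$. Let $A_b$ consist of the $a\in A$ whose first neighbor in $B$ is $b$. The sets $R(A_b,\{b\})$ are disjoint. If $A_b=b+\Lambda$, then $b\in A_b$, so $b$ is the first element of its component $C$, and hence $C+\Lambda\subset A$. Summing \eqref{single} over $b$ proves the lemma.
\end{proof}

For a linked pair, call $h:A\sqcup B\to[0,2]$ \emph{feasible} if $h(a)+h(b)\le2$ for every edge $(a,b)$ of $G(A,B)$. We write $\sum h$ for the sum of its values. For an island $C$, the set $C+\Lambda$ is regarded as a subset of the side opposite to $C$.

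\begin{lemma}\label{weight.lem}
Let $(A,B)$ be linked, $R=R(A,B)$, and let $h$ be feasible. Then $\sum h\le2w_0(R)$. Suppose in addition that for every island $C$ with $\chi_1(Q_C)=1$ there are two elements of $C+\Lambda$ at which $h\le3/2$. Then $\sum h\le(2w_0-\chi_1)(R)$.
\end{lemma}

\begin{proof}
Let $C$ be an island, say $C\subset B$. Put $\theta_C=1$ if $h\le3/2$ at two elements of $C+\Lambda$, and $\theta_C=0$ otherwise. Every nonempty finite $S\subset\Zd$ has $\#(S+\Lambda)\ge\#S+2$. By Hall's theorem, $C$ can therefore be matched along edges into $C+\Lambda$ while avoiding any two given elements. Together with Lemma \ref{hall.lem}, this gives
\begin{equation}\label{island}
\sum_{b\in C}h(b)+\sum_{a\in C+\Lambda}h(a)\le2\#(C+\Lambda)-\theta_C\le2w^-(Q_C)+2-\theta_C.
\end{equation}

Let $A^*\subset A$ and $B^*\subset B$ consist of the elements that are not counted in \eqref{island} for any island. Let $R^*$ be $R$ with the sets $Q_C$ of all islands removed. For $0<t<2$ put
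$$A_t=\{a\in A^*:h(a)>t\},\qquad B_t=\{b\in B^*:h(b)>2-t\}.$$
No edge joins $A_t$ to $B_t$. Hence $R(A_t,B)$ and $R(A,B_t)$ are disjoint, and both lie in $R^*$. Lemma \ref{hall.lem} applies with $e=0$ to $(A_t,B)$ and to $(B_t,A)$. So $\#A_t+\#B_t\le w^-(R^*)$. Integrating in $t$ bounds the sum of $h$ over $A^*\sqcup B^*$ by $2w^-(R^*)$. Adding \eqref{island}, we obtain
$$\sum h\le2w^-(R)+\sum_C(2-\theta_C).$$
We always have $2-\theta_C\le2\chi_1(Q_C)$. Under the additional hypothesis, $2-\theta_C\le\chi_1(Q_C)$. Both assertions follow.
\end{proof}

We now slice a linked pair $(A,B)$ along the last coordinate. Write $k=(k',k_d)$, $N=N_d$ and $I=\{0,\ldots,N-1\}$. Primes on $\Lambda,Q,w_0,w^+,\chi_1$ indicate the objects in dimension $d-1$, and congruences are modulo $N$. Put
$$U_A(k')=\bigcup_{(k',k_d)\in A}(k_d+I),\qquad \widehat U_A(k')=\bigcup_{l'\in k'+\Lambda'}U_A(l'),$$
and define $U_B,\widehat U_B$ in the same way. For $y\in\Z$ let
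$$A_y=\{a':\ y\in U_A(a')\cap\widehat U_B(a')\},\qquad B_y=\{b':\ y\in U_B(b')\cap\widehat U_A(b')\}.$$
The pair $(A_y,B_y)$ is linked, and its set of common cells is the slice $R_y=\{x':(x',y)\in R(A,B)\}$.

A \emph{run} of a subset of $\Z$ is a maximal interval of consecutive integers in it. For $a'\in A_y$, let $J_1$ and $J_2$ be the runs of $U_A(a')$ and $\widehat U_B(a')$ that contain $y$, and let $J=J_1\cap J_2$. Put
$$\sigma=-1\ \text{ if }J_1\subset J_2,\qquad \sigma=1\ \text{ if }J_2\subsetneq J_1,\qquad \sigma=0\ \text{ otherwise},$$
and
\begin{equation}\label{hy}
h_y(a')=\begin{cases}1,&y\equiv0,\\ 1+\sigma/\#\{z\in J:z\equiv y\},&y\not\equiv0.\end{cases}
\end{equation}
Define $h_y$ on $B_y$ by exchanging the roles of $A$ and $B$.

\begin{lemma}\label{slice.lem}
Each $h_y$ is feasible for $(A_y,B_y)$, and $\#A+\#B\le\sum_{y\in\Z}\sum h_y$.
\end{lemma}

\begin{proof}
The values of $h_y$ lie in $[0,2]$. Let $a'\in A_y$ and $b'\in B_y$ be adjacent, and suppose that $h_y(a')>1$. Then $y\not\equiv0$ and $J=J_2\subset J_1$. The run $J'$ of $U_B(b')$ that contains $y$ satisfies
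$$J'\subset J_2\subset J_1\subset\widehat U_A(b').$$
So $b'$ has $\sigma=-1$, and its interval is $J'\subset J$. Hence $h_y(a')+h_y(b')\le2$. The case $h_y(b')>1$ is symmetric.

Fix $a'$ and a run $J$ of $U_A(a')\cap\widehat U_B(a')$. Consider the elements $(a',a_d)\in A$ for which $a_d+I$ meets $J$. They all satisfy $a_d+I\subset J_1$. Their number is at most $\#J+\sigma(N-1)$. This is clear for $\sigma=\pm1$, and for $\sigma=0$ it holds because $J$ and $J_1$ have a common endpoint. If $\sigma\ne0$, then $\#J\ge N$, so $J$ meets all residue classes. Thus in every case
$$\sum_{y\in J}h_y(a')=\#J+\sigma(N-1).$$
Since the pair is linked, every element of $A$ is counted for some $J$. The same argument applies to $B$.
\end{proof}

We next show by induction on $d\ge1$ that
\begin{equation}\label{plus}
w^+(R(A,B))\ge\#A+\#B\quad\text{for all linked }(A,B).
\end{equation}
For $d=1$ we have $w^+\equiv2$. Each nonempty slice then consists of a single edge, so \eqref{plus} follows from Lemma \ref{slice.lem}. For $d\ge2$, the slice of $w^+$ at height $y$ is $(w^+)'$ if $y\equiv0$ and $2w_0'$ otherwise. In the first case $\sum h_y=\#A_y+\#B_y\le(w^+)'(R_y)$ by induction. In the second case $\sum h_y\le2w_0'(R_y)$ by Lemma \ref{weight.lem}. Lemma \ref{slice.lem} completes the induction.

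Finally, let $d\ge2$, let $(A,B)$ be irreducible, and put $R=R(A,B)$. If $\chi_1(R)\le1$, then \eqref{goal} follows from \eqref{plus}. So assume that $\chi_1(R)\ge2$. The slices of $w$ and $w^+$ differ only for $y\equiv1$, where the slice of $w$ is $2w_0'-\chi_1'$. It therefore suffices to check the additional hypothesis of Lemma \ref{weight.lem} for $h_y$ with $y\equiv1$.

Let $C$ be an island of $(A_y,B_y)$ with $\chi_1'(Q'_C)=1$, say $C\subset B_y$. Put
$$B^\circ=\{b\in B:\ b'\in C,\ y\in b_d+I\}.$$
This set is nonempty, and $Q_{B^\circ}$ contains only one cell with $\chi_1=1$. Since $\chi_1(R)\ge2$, we have $B^\circ\ne B$. As $B$ is connected, there are adjacent elements $b\in B^\circ$ and $e\in B\setminus B^\circ$. Note that $e'\in C+\Lambda'\subset A_y$. If $y$ belonged to $e_d+I$, then $e'$ would lie in $B_y$, hence in $C$, and $e$ would lie in $B^\circ$. So $y\notin e_d+I$. The interval $(b_d+I)\cup(e_d+I)$ therefore contains $y$ and a second integer congruent to $y$.

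There are at least two indices $a'$ adjacent to both $b'$ and $e'$, because a common cell of $Q'_{b'}$ and $Q'_{e'}$ lies in $N_1\cdots N_{d-1}\ge2$ of the sets $Q'_{a'}$. Each such $a'$ lies in $C+\Lambda'$, and its run $J_2$ contains the above interval. By \eqref{hy}, $h_y(a')\le3/2$. This is the required hypothesis, and \eqref{goal} is proved. \qed

\subsection{Proof of Theorem \ref{exact.thm}(ii)}
The support of $M_{p,q,r}$ is the closure of the hexagon
$$\Omega=\{(x,y):\ 0<x<p+r,\ \ 0<y<q+r,\ \ -q<x-y<p\}.$$
The cells are the \emph{lower} triangles $\Delta_k=k+\{0<y<x<1\}$ and the \emph{upper} triangles $\nabla_k=k+\{0<x<y<1\}$, $k\in\Z^2$. The hexagon contains $\kappa=pq+qr+rp$ triangles of each kind, and
\begin{gather*}
\Lambda=\{(i,j)\in\Z^2:\ |i|<p+r,\ |j|<q+r,\ |i-j|<p+q\},\\
\#\Lambda=4\kappa-2(p+q+r)+1.
\end{gather*}
The count follows from Pick's formula, applied to $2\Omega$. So $\#\Lambda/\kappa$ is the value in \eqref{exact}.

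The multiplicities can be permuted by a change of basis of $\Z^2$, so we assume that $p\ge q\ge r$. The translates of $\Omega$ by the lattice $L$ generated by $(p+r,r)$ and $(r,q+r)$ tile the plane. Let $\chi$ be the indicator of the triangles $\Delta_k$, $k\in L$. Then $\chi(Q_k)=1$ for every $k\in\Z^2$. Let $w_*$ be $2$ on lower triangles and $1$ on upper triangles. The number $\#\Lambda-3\kappa$ is positive for $r\ge2$, and it equals $(p-1)(q-1)-2$ for $r=1$. Hence the following three cases are exhaustive:
\begin{equation}\label{cases}
w=\begin{cases}
w_*+(\#\Lambda-3\kappa)\chi&\text{if }\#\Lambda\ge3\kappa,\\
1+(2p-1)\chi&\text{if }q=r=1,\\
w_*-\chi&\text{if }(p,q,r)=(2,2,1).
\end{cases}
\end{equation}
In each case $w$ is periodic, $w\ge1$, and $w(Q_k)=\#\Lambda$.

In a linked pair $(A,B)$, call $b\in B$ \emph{exposed} if some cell of $R(A,B)$ lies in $Q_b$ and in no $Q_{\tilde b}$ with $\tilde b\in B\setminus\{b\}$. Exposed elements of $A$ are defined in the same way. The next two lemmas are proved in Appendix \ref{hex.app}.

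\begin{lemma}\label{hexA.lem}
If $A$ is a nonempty proper subset of $b+\Lambda$, then $w(R(A,\{b\}))\ge\#A+1$.
\end{lemma}

\begin{lemma}\label{hexB.lem}
If a linked pair $(A,B)$ has no exposed element, then $w(R(A,B))\ge\#A+\#B$.
\end{lemma}

Let $\iota(A,B)$ be the number of islands. We prove by induction on $\#A+\#B$ that every linked pair satisfies
\begin{equation}\label{peel}
w(R(A,B))\ge\#A+\#B-\iota(A,B).
\end{equation}
This implies \eqref{goal}. The empty pair satisfies \eqref{peel}. By Lemma \ref{hexB.lem} and symmetry, we may assume that $B$ has an exposed element.

We first find an exposed element whose removal from $B$ does not increase the number of components $C$ with $C+\Lambda\subset A$. Consider all choices of an exposed $b$ and a component $C$ of $B\setminus\{b\}$ such that $C$ contains a neighbor of $b$ and $C+\Lambda\subset A$. If there is no such choice, any exposed element will do. Otherwise take a choice with $\#C$ minimal. The lexicographically largest or smallest element of $C\cup\{b\}$ is some $b_1\in C$. The largest, respectively smallest, lower triangle of $Q_{b_1}$ is covered by no other element of $B$. It lies in $R(A,B)$ because $b_1\in A$. So $b_1$ is exposed.

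Let $E$ be the component of $B$ that contains $b$. The set $E\setminus C$ is connected, so any component of $E\setminus\{b_1\}$ that does not contain $b$ lies in $C\setminus\{b_1\}$. Such a component would contradict the minimality of $\#C$. Hence $E\setminus\{b_1\}$ is connected. Since $b_1+\Lambda\subset A$, the inclusion $(E\setminus\{b_1\})+\Lambda\subset A$ implies $E+\Lambda\subset A$. So $b_1$ has the required property.

Denote the exposed element just found by $b$, and put
$$B'=B\setminus\{b\},\qquad A'=A\cap(B'+\Lambda),\qquad A''=A\setminus A'.$$
The pair $(A',B')$ is linked. If $C$ is a component of $A'$ with $C+\Lambda\subset B'$, then every neighbor of $C$ in $A$ lies in $B'$, hence in $A'$. So $C$ is also an island of $(A,B)$. By the choice of $b$, we conclude that $\iota(A',B')\le\iota(A,B)$.

The set $\Pi=R(A,B)\setminus R(A',B')$ is nonempty and contains $R(A'',\{b\})$. If $A''\ne b+\Lambda$, then $w(\Pi)\ge\#A''+1$. This follows from Lemma \ref{hexA.lem}, or from $w\ge1$ when $A''$ is empty. If $A''=b+\Lambda$, then $w(\Pi)=\#A''$. In this case $b$ has no neighbor in $B'$, so $\{b\}$ is an island and $\iota(A',B')\le\iota(A,B)-1$. In both cases \eqref{peel} follows from the induction hypothesis for $(A',B')$. \qed

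\subsection{Proof of Theorem \ref{stability.thm}}
We use a local version of the strong complement property of \cite{BCMN}. Let $a,b$ be adjacent and put $Y=X\cap(b+[-P,P]^d)$. For each partition $Y=Y_1\cup Y_2$, either the functional $u\mapsto c_u(a)$ is a linear combination of the evaluations at $Y_1$, or $v\mapsto c_v(b)$ is a linear combination of the evaluations at $Y_2$. Otherwise there would be $u$ vanishing on $Y_1$ and $v$ vanishing on $Y_2$ with $c_u(a)c_v(b)\ne0$, contrary to \eqref{local}.

Modulo $P\Zd$ there are finitely many choices of $a,b,Y_1$. Taking $Y_1=\{y\in Y:|u(y)|\le|v(y)|\}$, we obtain a constant $C_0$ such that
\begin{equation}\label{min}
\min(|c_u(a)|,|c_v(b)|)\le C_0\max_{y\in Y}\min(|u(y)|,|v(y)|)
\end{equation}
for all $u,v\in V(\phi)$. Put $C=C_0\max(1,\kappa\|\phi\|_\infty)$, $u=f+g$ and $v=f-g$. Then $\min(|u|,|v|)=\big||f|-|g|\big|$.

Assertion (i) is trivial if $K(x)$ is empty. Otherwise apply \eqref{min} to indices $a,b\in K(x)$ at which $|c_u|$ and $|c_v|$ attain their maxima over $K(x)$.

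For (ii), inequality \eqref{min} with $a=b=k$ shows that at most one of $|c_u(k)|$, $|c_v(k)|$ exceeds $C\eta$. For $k\in V_f$ their sum is at least $2|c_f(k)|>2C\eta$, so exactly one does. By \eqref{min}, it is the same one for adjacent elements of $V_f$, and hence on all of the connected set $V_f$. This determines $\delta$ and gives the estimate on $V_f$. For $k\notin V_f$ we have $|c_g(k)|=|c_u(k)|=|c_v(k)|\le C\eta$. \qed

\appendix
\section{Two estimates on the three-direction mesh}\label{hex.app}

The triangle $\Delta_{(i,j)}$ lies in $\Omega$ if and only if
\begin{equation}\label{member}
0\le i<p+r,\qquad 0\le j<q+r,\qquad -q\le i-j<p.
\end{equation}
For $\nabla_{(i,j)}$ the last condition is replaced by $-q<i-j\le p$. Reflection in the center of $\Omega$ sends $k+\Omega$ to $-k+\Omega$ and exchanges the two kinds of triangles. For $k\in\Lambda$, the overlap $\Omega\cap(k+\Omega)$ is centrally symmetric. So it contains triangles of both kinds, and its center determines $k$. A \emph{strip} is the region between two consecutive horizontal, or two consecutive vertical, mesh lines.

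\subsection{Proof of Lemma \ref{hexA.lem}}
By translation we may take $b=0$. This moves the orbit on which $\chi=1$, but we use only that $\chi(Q_0)=1$. Put $R=R(A,\{0\})$. If $R=Q_0$, then $w(R)=\#\Lambda\ge\#A+1$. So assume that $R\ne Q_0$.

Let $\ell$ be the number of lower triangles in $R$, and let $m$ be the number of horizontal strips that contain one of them. We claim, for all $p,q,r\ge1$, that
\begin{equation}\label{rows}
\#A\le3\ell-m.
\end{equation}
The proof is the row-by-row estimate familiar from the study of planar sumsets, see for instance \cite{GS}.

Put $n=q+r$. If $R$ contains all lower triangles of $Q_0$, it misses an upper one, so $\#A\le\#\Lambda-\kappa\le3\kappa-n$. This is \eqref{rows}. Otherwise let $F$ be the set of $(i,j)$ satisfying \eqref{member}, and let $H\ne\emptyset$ be the set of $k\in F$ with $\Delta_k\notin R$. Then $H-F$ is a subset of $\Lambda\setminus A$.

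Let $\omega_j$ be the width of the closed hexagon at height $j$, $0\le j\le n$. Then $\omega_j=\omega_{n-j}$, $\omega_0=p$ and $\omega_j\le p+j$. The rows of $F$ have $\omega_0,\ldots,\omega_{n-1}$ elements. The rows $F_1,\ldots,F_n$ of $-F$, listed from the bottom, have $\omega_1,\ldots,\omega_n$ elements. Let $H_j$ be the row of $H$ at height $j$, and put $t_j=\#H_j$. Write $\mathcal J=\{j:t_j>0\}=\{j_1<\cdots<j_\nu\}$ and $j_{\nu+1}=n$. Consider the sets
$$H_{j_1}+F_l\quad(1\le l\le j_2),\qquad H_{j_s}+F_l\quad(2\le s\le\nu,\ j_s\le l\le j_{s+1}).$$
They lie in different rows of $H-F$, and $\#(H_j+F_l)\ge t_j+\omega_l-1$. Each $F_l$ occurs once, except that $F_{j_2},\ldots,F_{j_\nu}$ occur twice. Each $H_{j_s}$ occurs at least twice, except that $H_{j_1}$ may occur only once when $j_1=0$. Therefore
$$\#(H-F)\ge\kappa+\sum_{j\in\mathcal J}(\omega_j+2t_j-2)-\theta,$$
where $\theta=\omega_0+t_0-1$ if $j_1=0$, and $\theta=\omega_{j_1}$ otherwise. In both cases $\theta\le2p-1+j_1$. Since
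$$\#\Lambda=\kappa+\sum_{j=0}^{n-1}(3\omega_j-2)-(2p-1),$$
we get, with $j$ ranging over $0,\ldots,n-1$,
$$\#A\le\sum_{j\in\mathcal J}2(\omega_j-t_j)+\sum_{j\notin\mathcal J}(3\omega_j-2)+j_1
\le\sum_{j\in\mathcal J}2(\omega_j-t_j)+\sum_{j\notin\mathcal J}(3\omega_j-1).$$
The $j$th strip contains $\omega_j-t_j$ lower triangles of $R$, so \eqref{rows} follows.

By the central reflection and the exchange of $x$ and $y$, inequality \eqref{rows} holds for either kind of triangle and either direction of strip. Let $\ell'$ be the number of upper triangles in $R$. Then $3\ell\ge\#A+1$ and $3\ell'\ge\#A+1$, so $w_*(R)=2\ell+\ell'\ge\#A+1$. Suppose that equality holds. Then $3\ell=3\ell'=\#A+1$, and the lower triangles of $R$ lie in one horizontal and one vertical strip. So $\ell=\ell'=1$ and $\#A=2$. Both elements of $A$ then have the same overlap with $\Omega$, which is impossible. Hence $w_*(R)\ge\#A+2$. This proves the lemma in the first and third cases of \eqref{cases}.

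Now let $q=r=1$. We show that $\#R\ge\#A+1$. The hexagon consists of two horizontal strips of $2p+1$ triangles each. Let $A_j$ be the set of elements of $A$ with second coordinate $j\in\{-1,0,1\}$. Note that $0\notin A$. An element of $A_1$ covers an initial or a final segment of the top strip, of even length. An element of $A_{-1}$ does the same in the bottom strip. An element of $A_0$ covers an initial or a final segment of odd length in each strip. Within a strip, different elements cover different segments.

By the central reflection, we may assume that $R$ misses a triangle of the top strip. The longest initial and final segments there are disjoint, so $R$ has at least $\#A_1+\#A_0$ triangles in the top strip. In the bottom strip it has at least $\min(2\#A_{-1},2p+1)$ triangles, and $\#A_{-1}\le2p$. Hence it has at least $\#A_{-1}+1$ triangles there, unless $A_{-1}$ and $A_0$ are both empty. In that remaining case $\#R\ge2\#A_1\ge\#A+1$. \qed

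\subsection{Proof of Lemma \ref{hexB.lem}}
Put $R=R(A,B)$. We repeatedly use the following observation. Take a finite nonempty family of distinct mesh parallelograms that have the same side directions and extend from a common corner into the same angle. Then a member that is maximal under inclusion contains a cell, at its opposite corner, that lies in no other member.

\smallskip\noindent\emph{The case $\#\Lambda\ge3\kappa$.}
Define the \emph{marks} of $k\in\Z^2$ to be the three triangles
$$\nabla_{k+(p+r-1,\,q+r-1)},\qquad \Delta_{k+(p-1,\,0)},\qquad\Delta_{k+(0,\,q)}$$
of $Q_k$. Let $(i,j)\in\Lambda$. By \eqref{member}, the hexagon $(i,j)+\Omega$ contains
\begin{itemize}
\item the first mark of $0$ if $i\ge0$, $j\ge0$ and $-q\le i-j<p$;
\item the second mark of $0$ if $j\le0$, $j\le i$ and $-r\le i<p$;
\item the third mark of $0$ if $i\le0$, $i\le j$ and $-r<j\le q$.
\end{itemize}
The sectors given by the first two conditions in each line cover $\Z^2$. So if the hexagon contains no mark of $0$, then $(i,j)$ is of one of the following three types, listed with their overlaps with $\Omega$:
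\begin{align*}
&i\ge p,\ \ i-j\ge p: &&\{i<x<p+r,\ \ i-j-q<x-y<p\};\\
&j\ge q,\ \ j-i\ge q: &&\{j<y<q+r,\ \ j-i-p<y-x<q\};\\
&i\le-r,\ \ j\le-r: &&\{0<x<p+r+i,\ \ 0<y<q+r+j\}.
\end{align*}
The overlaps lie, respectively, in the three disjoint sectors
$$\{x>p,\ x-y>p-q\},\qquad\{y>q,\ x-y<p-q\},\qquad\{x<p,\ y<q\}.$$
Overlaps of the same type form a family as in the observation. Consequently, if no mark of some $a\in A$ lies in $R$, then a neighbor of $a$ in $B$ is exposed. The same holds with $A$ and $B$ exchanged.

Thus every $k\in A\cup B$ has a mark in $R$, and all three marks lie in $R$ when $k\in A\cap B$. Each lower triangle occurs twice as a mark, and each upper triangle once. Hence $\#A+\#B\le w_*(R)\le w(R)$.

\smallskip\noindent\emph{The other two cases.}
Here $r=1$. We now give $k$ the two marks $\Delta_{k+(0,q)}$ and $\nabla_{k+(p,0)}$, so that every triangle is a mark of exactly one index. For $(i,j)\in\Lambda$, the hexagon $(i,j)+\Omega$ contains a mark of $0$ unless $i,j\le-1$ or $i,j\ge1$. In these two situations its overlap with $\Omega$ is the rectangle
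\begin{equation}\label{rect}
(0,p+1+i)\times(0,q+1+j)\qquad{\rm or}\qquad(i,p+1)\times(j,q+1),
\end{equation}
respectively. Call an element of $A$ or $B$ \emph{exceptional} if neither of its marks lies in $R$. An index in $A\cap B$ has both marks in $R$. So the number of nonexceptional elements of $A\sqcup B$ is at most $\#R$.

If $q=1$, rectangles of the first kind in \eqref{rect} are disjoint from those of the second kind. By the observation there are no exceptional elements, and $\#A+\#B\le\#R\le w(R)$.

Let $p=q=2$. Rectangles of different kinds meet only when they belong to $(-1,-1)$ and $(1,1)$. By the observation, an exceptional $k\in A$ therefore satisfies
\begin{equation}\label{exceptional}
\{k+(1,1),\,k-(1,1)\}\subset B\cap(k+\Lambda)\subset k\pm\{1,2\}^2,
\end{equation}
and similarly with $A$ and $B$ exchanged. The index $k+(1,0)$ is then not exceptional. Indeed, it is not in $B$ by \eqref{exceptional}. If it were an exceptional element of $A$, then $k+(0,-1)$ would be in $B$, again contrary to \eqref{exceptional}.

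Hence the pairs of triangles $\Delta_{k+(1,1)},\Delta_{k+(2,1)}$ are disjoint for different exceptional indices $k$. They lie in $R$ by \eqref{exceptional}. Since $(1,0)\notin L$, at least one triangle of each pair has $\chi=0$, and so has $w=2$. The number of exceptional elements is thus at most $w(R)-\#R$. Adding the nonexceptional elements gives $\#A+\#B\le w(R)$. \qed

\end{document}
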